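# Species Tree Estimation from Recombining Genomes: The Minimax Genome Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much genome is needed to resolve a species tree branch of length $f$ when genealogies vary along the chromosome by recombination. The model is Hudson's exact coalescent with recombination. Breakpoints are not observed, and $\kappa$ is the ratio of the mutation rate to the recombination rate. We show that the minimax genome length, in recombination units, is
$$\max\Big\{\frac1f,\ \frac1{f^2\sqrt\kappa},\ \frac1{f^2\kappa}\Big\}.$$
This holds up to constants when $\kappa$ exceeds a power of $\log(1/f)$, and up to logarithmic factors for every $\kappa>0$. Trade-offs of this kind were previously known for independent, non-recombining loci. The upper bound is attained by exponentially weighting the difference counts in short windows. The lower bound applies to every estimator that uses the full alignment.

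## 1 Introduction

The genealogy of a set of genomes changes along the chromosome, and it may disagree with the species tree at any given site. Disagreement is most frequent when two speciations are close in time. It is therefore natural to ask how the amount of data must grow as the time $f$ between them shrinks.

The existing theory answers this question for independent loci with known boundaries, each having a single genealogy (Mossel and Roch, 2010, 2017; Dasarathy et al., 2015, 2017). A chromosome does not come divided in this way. Its breakpoints are hidden, and its genealogies form a non-Markov process with long-range dependence. The consequences have been debated and simulated (Lanier and Knowles, 2012; Bryant and Hahn, 2020). However, we know of no lower bound for this setting, and of no upper bound of smaller order than $f^{-2}$. In this paper we determine how the required genome length depends on the branch length, the mutation rate and the recombination rate.

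### 1.1 Problem formulation

Time runs backward from the present. A species tree is a rooted binary ultrametric tree on $m$ species, and $\tau_{ab}$ is the divergence time of species $a$ and $b$. Each branch is a population. One genome $[0,R]$ is sampled from each species.

Ancestry follows the coalescent with recombination (Hudson, 1983; Griffiths and Marjoram, 1997). A *lineage* carries part of the sampled material, and initially each genome is one lineage. There are two kinds of events.

- Each lineage is *cut* at rate $1$ per unit length of $[0,R]$. A cut at $x$ places its material to the left and to the right of $x$ on separate lineages. It has no effect if one side is empty.
- Each pair of lineages in the same population *merges* at rate $\lambda(t)$, whether or not their material overlaps.

Thus $1/\lambda(t)$ is the size of the populations alive at time $t$. Fix a constant $H\ge2$. We call a model *$f$-admissible* if

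- $1\le\tau_{ab}\le H$ for all $a\neq b$, and every internal branch has length at least $f$;
- $\lambda$ is piecewise constant with values in $[0,1]$, and $\lambda(t)=1$ for $t\ge\min_{a\neq b}\tau_{ab}$.

The class contains the constant-size model $\lambda\equiv1$, and allows unknown expansions after the last speciation.

Let $T_{ab}(x)$ be the time at which the material of $a$ and $b$ at site $x$ coalesces. Mutations fall on the gene trees at rate $\kappa$ per unit of branch length and of genome length, under the infinite sites model. The estimator observes the position of each mutation and the bipartition of the species that it induces. For three species, given the genealogies, the data are three independent Poisson processes with intensities $\kappa h_a(x)$, where
$$h_a=T_{ab}+T_{ac}-T_{bc}\ge1,\qquad \{a,b,c\}=\{1,2,3\}.\tag{1}$$

The goal is to recover the rooted topology. For $m=3$, the *minimax genome length* is
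$$\mathsf R(f,\kappa):=\inf\Big\{R:\ \inf_{\text{estimators}}\ \sup_{f\text{-admissible models}}\mathbb P[\text{wrong topology}]\le\tfrac14\Big\}.$$

### 1.2 Known data requirements for independent loci

Suppose instead that the data are independent, non-recombining loci of $k$ sites each, with a constant substitution rate per site. For very long loci, comparing minimum distances succeeds with $O(1/f)$ loci (Mossel and Roch, 2010). For loci of any length, comparing average distances succeeds with $O(1/f^2)$ loci (Dasarathy et al., 2015).

Between these extremes, Mossel and Roch (2017) showed that distance-based methods need
$$\Theta\Big(\frac1{f^2\sqrt k}\Big)\tag{2}$$
loci when $k$ is a power of $1/f$ between $1$ and $f^{-2}$. Their test compares a low quantile of the distances. This is the closest earlier result to ours. Dasarathy et al. (2017) attained the same rate, up to logarithms, without a molecular clock.

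### 1.3 Contributions

Let $\gamma:=\min\{\kappa,\sqrt\kappa,1/f\}$ and
$$R_0:=\frac1{f^2\gamma}=\begin{cases}1/(f^2\kappa),&\kappa\le1,\\ 1/(f^2\sqrt\kappa),&1\le\kappa\le f^{-2},\\ 1/f,&\kappa\ge f^{-2}.\end{cases}\tag{3}$$

First, we give an estimator that succeeds with genome length $O(R_0)$ for every $\kappa$ (Theorem 1). It infers neither breakpoints nor gene trees. Long-range linkage costs only a constant factor.

Second, we show that no estimator can do better (Theorem 2). The bound is tight up to constants when $\kappa$ exceeds a power of $\log(1/f)$. This includes the whole polynomial range in which (2) is known. For smaller $\kappa$ it is tight up to logarithms.

For $L$ sites with scaled mutation and recombination rates $\theta$ and $\rho$ per site, we have $R=\rho L$ and $\kappa=\theta/\rho$. The middle case of (3) then reads $L\asymp f^{-2}(\theta\rho)^{-1/2}$, so the two rates enter through their geometric mean.

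### 1.4 Additional related work

Hill and Roch (2022) showed that triplet and quartet methods can be inconsistent under recombination within loci. Zhang et al. (2025) proposed a site-based method that does not need predefined loci.

Inference from genomes often uses the sequentially Markov approximation of McVean and Cardin (2005), whose forgetting rates were found by Terhorst (2026). That approximation removes merges between lineages with disjoint material. These merges are the main difficulty in our lower bound.

For the exact model, the weak dependence between distant loci was studied by Jenkins et al. (2015) and Depperschmidt et al. (2015). The decay of linkage disequilibrium as the inverse of the distance is classical for alleles (Ohta and Kimura, 1971). Lemma 8 proves a version for partitions defined by entire genealogies. Generating one region before the others, as we do in the proofs, goes back to Wiuf and Hein (1999). Zhang and Weinberger (2022) combined blocks at the scale of the memory with a genie-aided converse in a Gaussian hidden Markov model.

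### 1.5 Notation conventions

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $H$, and $x\asymp y$ if also $y\lesssim x$. Minimum and maximum are denoted by $\wedge$ and $\vee$. The length of an interval $A$ is $|A|$. The total mass of the absolute value of a signed measure is $\|\cdot\|_1$, and $\chi^2(\cdot\|\cdot)$ is the chi-square divergence.

## 2 Species tree estimation from a single chromosome

Take $M=\lfloor R/w\rfloor$ consecutive windows of length $w$, where $w$ is a small constant depending only on $H$. Let $D_{ab}(I)$ be the number of mutations in window $I$ that separate $a$ from $b$. Define
$$S_{ab}:=\sum_I(1-\alpha)^{D_{ab}(I)},\qquad\alpha:=\frac{\gamma}{2\kappa}.\tag{4}$$
In each triple of species, the estimator declares the pair with the largest $S_{ab}$ to be the closest. It outputs the tree that displays these triples, if there is one.

Mutations are thus added within a window, where the genealogy is usually constant, and the windows are combined nonlinearly. For small $\gamma$, the statistic behaves like an average distance. For large $\gamma$, it is dominated by the windows that coalesce within time of order $1/\gamma$ of the speciation. The exponential weights select these windows without an estimate of the speciation time.

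**Theorem 1.** *Let $f\in(0,1]$, $\kappa>0$ and $R\ge1$. In every $f$-admissible model with $m$ species, the estimator based on (4) satisfies*
$$\mathbb P[\text{wrong topology}]\lesssim m^3\,\frac{R_0}{R}.$$
*In particular, $\mathsf R(f,\kappa)\lesssim R_0$.*

Appendix B contains the proof. The matching impossibility result is as follows.

**Theorem 2.** *There are constants $c,C,f_0>0$ such that for all $f\le f_0$ and $\kappa>0$,*
$$\mathsf R(f,\kappa)\ge\frac{c\,R_0}{\log^CR_0}.$$
*If moreover $\kappa\ge\log^C(1/f)$, then $\mathsf R(f,\kappa)\ge cR_0$, and hence $\mathsf R(f,\kappa)\asymp R_0$.*

Appendix C contains the proof, preceded by its main ideas.

*Remark 3 (Scope of the lower bound).* Theorem 1 holds for each admissible model, whereas Theorem 2 is a worst-case statement. Its hard instances have unit ancestral population sizes and $\lambda=0$ after the last speciation. Taking $\lambda\le R^{-3}$ there would work equally well, since a merge then occurs in that period with probability $O(1/R)$. We do not prove the lower bound for the individual model $\lambda\equiv1$.

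## 3 Conclusion and future work

We determined the minimax genome length for resolving a short branch under the exact coalescent with recombination. In this sense, a chromosome of length $R$ is worth $R$ independent loci with about $\kappa$ mutations each, although its breakpoints are hidden and its segments are dependent. It remains open to remove the logarithmic gap for small $\kappa$, and to prove the lower bound for each fixed demography. Other extensions are population sizes that differ between contemporary species, and models without a molecular clock.

## References

- D. Bryant and M. W. Hahn. The concatenation question. In *Phylogenetics in the Genomic Era*, 2020.
- G. Dasarathy, E. Mossel, R. Nowak and S. Roch. Coalescent-based species tree estimation: a stochastic Farris transform. arXiv:1707.04300, 2017.
- G. Dasarathy, R. Nowak and S. Roch. Data requirement for phylogenetic inference from multiple loci: a new distance method. *IEEE/ACM Trans. Comput. Biol. Bioinform.*, 2015.
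- A. Depperschmidt, E. Pardoux and P. Pfaffelhuber. A mixing tree-valued process arising under neutral evolution with recombination. arXiv:1505.01165, 2015.
- R. C. Griffiths and P. Marjoram. An ancestral recombination graph. In *Progress in Population Genetics and Human Evolution*, 1997.
- M. Hill and S. Roch. Inconsistency of triplet-based and quartet-based species tree estimation under intralocus recombination. *J. Comput. Biol.*, 2022.
- R. R. Hudson. Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.*, 1983.
- P. A. Jenkins, P. Fearnhead and Y. S. Song. Tractable diffusion and coalescent processes for weakly correlated loci. *Electron. J. Probab.*, 2015.
- J. F. C. Kingman. The coalescent. *Stochastic Process. Appl.*, 1982.
- H. C. Lanier and L. L. Knowles. Is recombination a problem for species-tree analyses? *Syst. Biol.*, 2012.
- G. McVean and N. Cardin. Approximating the coalescent with recombination. *Phil. Trans. R. Soc. B*, 2005.
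- E. Mossel and S. Roch. Incomplete lineage sorting: consistent phylogeny estimation from multiple loci. *IEEE/ACM Trans. Comput. Biol. Bioinform.*, 2010.
- E. Mossel and S. Roch. Distance-based species tree estimation under the coalescent: information-theoretic trade-off between number of loci and sequence length. *Ann. Appl. Probab.*, 2017.
- T. Ohta and M. Kimura. Linkage disequilibrium between two segregating nucleotide sites under the steady flux of mutations in a finite population. *Genetics*, 1971.
- J. Terhorst. Rates of forgetting for the sequentially Markov coalescent. arXiv:2604.20629, 2026.
- C. Wiuf and J. Hein. Recombination as a point process along sequences. *Theor. Popul. Biol.*, 1999.
- C. Zhang, R. Nielsen and S. Mirarab. CASTER: direct species tree inference from whole-genome alignments. *Science*, 2025.
- Y. Zhang and N. Weinberger. Mean estimation in high-dimensional binary Markov Gaussian mixture models. *NeurIPS*, 2022.

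---

Appendix A explains the rate informally and is not used in the proofs. Appendices B and C prove Theorems 1 and 2. Appendix D collects the auxiliary facts (D1)–(D5).

## A Heuristic justification of the rate (3)

Treat the chromosome as $R$ independent segments with one genealogy each. For $\kappa\ge1$, mutations reveal a coalescence time to accuracy $\kappa^{-1/2}$. The short branch adds about $Rf$ early coalescences. These compete with the $R\kappa^{-1/2}$ coalescences that occur within one resolution width of the root. The excess is visible when $Rf\gtrsim1\vee(R\kappa^{-1/2})^{1/2}$.

For $\kappa\le1$ there are only about $\kappa R$ mutations, so a relative change $f$ is visible when $\kappa Rf^2\gtrsim1$. Together these conditions give (3).

## B Proof of Theorem 1: Analysis of the estimator

Take $w\le1/100$, to be reduced further in Lemma 4. Put $\beta:=w\gamma$ and $v:=\beta\wedge\beta^{-1}$. Then $\alpha\le\frac12$, $\beta f\le1$ and $\alpha\beta\le(\beta\wedge1)/2$.

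Restrict the process to two species $a,b$ with divergence time $\tau$. By (D1), its law depends only on $\tau$ and $\lambda$. For a window $I$, let
$$Z_I:=\frac1w\int_I(T_{ab}(x)-\tau)\,dx,\qquad X_I:=e^{-\beta Z_I}.$$
Each $T_{ab}(x)-\tau$ is a standard exponential, so $\mathbb EZ_I=1$ and $\mathbb EZ_I^2\le2$. Given the genealogies, the $D_{ab}(I)$ are independent Poisson variables with means $2\kappa w(\tau+Z_I)$. Hence the summand in (4) has conditional mean and variance
$$e^{-\beta\tau}X_I\quad\text{and}\quad e^{-2\beta\tau}X_I^2\big(e^{\alpha\beta(\tau+Z_I)}-1\big).\tag{5}$$

In the process restricted to $I$, with filtration $\mathcal F_t$, define the following.

- $K_t$ is $2$ plus the number of cuts up to time $t$. It bounds the number $N_t$ of lineages.
- $\sigma\ge\tau$ is the first time that material of $a$ and material of $b$ share a lineage. Then $Z_I\ge\sigma-\tau$.
- $\zeta$ is the first time that $N_t=1$.

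The process $K_t$ jumps at rate at most $wK_t$. Between $\tau$ and $\zeta$, the drift of $N_t$ is at most $wN_t-\binom{N_t}2\le-N_t/4$. Therefore, also at stopping times,
$$\mathbb E[K_{t+r}^j\mid\mathcal F_t]\lesssim K_t^je^{jwr}\ \ (j\le5),\qquad\mathbb P[\zeta>t+r\mid\mathcal F_t]\le K_te^{-r/4}\ \ (t\ge\tau).\tag{6}$$
The intensity of $\sigma$ is at most $K_t^2$. Integrating it with the help of (6) gives, for $\beta\ge1$ and $t\le\tau$,
$$\mathbb E[X_I\mid\mathcal F_t]\lesssim\frac{K_t^2}\beta,\qquad\mathbb E\big[e^{-\beta(\sigma-\tau)}K_\sigma^3e^{2w\sigma}\big]\lesssim\frac1\beta.\tag{7}$$

The first lemma separates the means.

**Lemma 4.** *Let $\phi(\tau):=e^{-\beta\tau}\mathbb EX_I$. If $w$ is small enough, then any two divergence times $\tau$ and $\tau'\ge\tau+f$ of an admissible model satisfy*
$$\phi(\tau)-\phi(\tau')\gtrsim(\beta\wedge1)fe^{-\beta\tau}.$$

*Proof.* For a configuration $\xi$ of lineages in one population with merge rate $1$, let $u(\xi)=\mathbb Ee^{-\beta Z}$, where $Z$ is the remaining coalescence time averaged over $I$. Let $\xi_t$ be the configuration of two species kept apart until time $t$. By (D2),
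$$\phi(\tau)-\phi(\tau')=\int_\tau^{\tau'}e^{-\beta t}\,\mathbb E\sum_{A,B}\big[u(\xi_t^{AB})-u(\xi_t)\big]\,dt.$$
Here $A$ and $B$ range over the lineages of the two species, and $\xi_t^{AB}$ is obtained by merging them.

Since $\mathbb EZ\le1$, we have $(1-\beta)\vee0\le u\le1$. So every bracket is at least $-(\beta\wedge1)$. If no cut has occurred, there is a single bracket, equal to $1-u(\xi_t)$. In that case $Z$ is at least the time to the next event, which is exponential with rate $1+2w\le2$. The bracket is then at least $\beta/(2+\beta)\ge(\beta\wedge1)/3$.

The expectation is therefore at least
$$(\beta\wedge1)\Big(\tfrac13e^{-2wH}-\mathbb E[K_H^2;\,K_H>2]\Big).$$
The last expectation tends to $0$ with $w$, uniformly in the model. Integrating over $[\tau,\tau+f]$ and using $\beta f\le1$ proves the claim. ∎

The second lemma shows that covariances between windows are summable and retain the factor $v$.

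**Lemma 5.** *If windows $I$ and $J$ are separated by a gap $g\ge1$, then $|\mathrm{Cov}(X_I,X_J)|\lesssim v/g^2$.*

*Proof.* Consider the process restricted to $I\cup J$. Call a lineage *linked* if it carries material in both windows. Let $L_t$ be the number of linked lineages, and $Q_t$ the number of pairs of them that lie in a common population.

By (D1), the Doob martingales of $X_I$ and $X_J$ depend only on the histories of their own windows. They are bounded and have locally finite variation, and they jump simultaneously only when two linked lineages merge. Since $0\le X_J\le1$,
$$|\mathrm{Cov}(X_I,X_J)|\le\int_0^\infty\mathbb E[Q_tU_t]\,dt,\tag{8}$$
where $U_t$ bounds the jump that a merge at time $t$ can cause in the martingale of $X_I$. If $\beta\le1$ we may take $U_t=\beta\mathbb 1\{t<\zeta\}$, because $1-\beta\le u\le1$. If $\beta\ge1$, then by (7) and $Z_I\ge\sigma-\tau$ we may take
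$$U_t=\begin{cases}CK_t^2/\beta,&t<\tau,\\ e^{-\beta(t-\tau)},&\tau\le t\le\sigma,\\ e^{-\beta(\sigma-\tau)}\mathbb 1\{t<\zeta\},&t>\sigma.\end{cases}$$

Write $\hat{\mathbb E}$ for expectation given the entire history of $I$, and $K'_t$ for the analogue of $K_t$ in $J$. The count $L_t$ increases only when a lineage with material only in $I$ merges with one with material only in $J$. This happens at rate at most $K_tK'_t$. Each linked lineage is unlinked by cuts in the gap at rate $g$. Neither these events nor the cuts in $J$ alter the history of $I$, so by (D1) they keep their rates under $\hat{\mathbb E}$.

Consequently $y_1:=\hat{\mathbb E}[L_tK'_t]$ and $y_2:=\hat{\mathbb E}[L_t(L_t-1)]$ have no upward jumps, and
$$y_1'\le CK_te^{2wt}-(g-w)y_1,\qquad y_2'\le2K_ty_1-2gy_2.$$
Since $K_t$ is nondecreasing, it follows that
$$y_1(t)\lesssim e^{-gt/2}+\frac{K_te^{2wt}}g,\qquad y_2(t)\lesssim y_2(0)e^{-2gt}+\frac{K_te^{-gt/2}}g+\frac{K_t^2e^{2wt}}{g^2}.$$
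For $t<\tau$, apply this within each species, where $y_2(0)=0$. For $t\ge\tau\ge1$, apply it to both species together. In either case
$$\hat{\mathbb E}Q_t\lesssim K_t^2\big(g^{-2}e^{2wt}+g^{-1}e^{-gt/2}\mathbb 1\{t<1\}\big).$$

Insert this bound in (8). By (6), times $t<\tau$ contribute $O(v/g^2)$. For $t\ge\tau$, (6) and the Cauchy–Schwarz inequality give
$$\mathbb E[K_{t+r}^2;\ \zeta>t+r\mid\mathcal F_t]\lesssim K_t^3e^{2wr-r/8}.\tag{9}$$
If $\beta\le1$, then (9) at $t=\tau$ bounds the remaining contribution by $O(\beta/g^2)$. If $\beta\ge1$, the second case of $U_t$ contributes $O(1/(\beta g^2))$ by (6). The third case contributes the same, by (9) at $t=\sigma$ followed by (7). ∎

*Proof of Theorem 1.* We have $\mathrm{Var}\,X_I\le\beta^2\mathbb EZ_I^2$, and for $\beta\ge1$ also $\mathrm{Var}\,X_I\le\mathbb EX_I\lesssim1/\beta$. So $\mathrm{Var}\,X_I\lesssim v$. Using this for gaps below $1$ and Lemma 5 for the others gives $\mathrm{Var}\sum_IX_I\lesssim Mv$.

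Next, since $e^y-1\le ye^y$,
$$\mathbb E\big[X_I^2(e^{\alpha\beta(\tau+Z_I)}-1)\big]\lesssim(\beta\wedge1)\,\mathbb E\big[(\tau+Z_I)e^{-3\beta Z_I/2}\big]\lesssim v.$$
Thus (5) yields $\mathrm{Var}\,S_{ab}\lesssim Mve^{-2\beta\tau_{ab}}$.

Consider a triple with $\tau_{ab}+f\le\tau_{ac}=\tau_{bc}$. By Lemma 4 and Chebyshev's inequality,
$$\mathbb P[S_{ab}\le S_{ac}]\lesssim\frac{v}{Mf^2(\beta\wedge1)^2}=\frac1{Mf^2\beta}\lesssim\frac{R_0}R.$$
The same holds for $S_{bc}$. A rooted binary tree is determined by its triples, so a union bound completes the proof. ∎

## C Proof of Theorem 2: Impossibility lower bound

**The proof's main ideas.** We compare the tree having a short branch with the star tree. Their difference is a sum over the pairs of lineages that could merge in the short branch. There are about $R^2$ pairs, but only about $R$ of them overlap.

A genie reveals the ancestry of a large sample from the ancestral population. It hides which sampled genomes are the ancestors of certain intervals. The terms of the sum then become orthogonal. In squared norm, an overlapping pair costs about $\sqrt\kappa$. A disjoint pair costs the linkage disequilibrium between two genealogies, which decays almost as the inverse of their distance.

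**Conventions.** Let $R$ be large and $\ell:=\log R$. We write $x\preceq y$ if $x\le C\ell^Cy$ for a constant $C$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(R^{-K})$ for every $K$. The divergences below are bounded by powers of $R$, so we may discard the complements of such events.

### C.1 First step (reduction to single merges)

Let $P_f$ be the law of the data for $\tau_{12}=2-f$, $\tau_{13}=\tau_{23}=2$ and $\lambda(t)=\mathbb 1\{t\ge2-f\}$. This model is $f$-admissible. The law $P_0$ is invariant under relabeling of the species. Comparing $P_f$ with its image under the exchange of species $2$ and $3$, every estimator has worst-case error at least
$$\tfrac12-\tfrac12\|P_f-P_0\|_1.\tag{10}$$

Under $P_0$, the lineages at time $2-s$ are intervals. They form three independent Poisson partitions $\pi_1,\pi_2,\pi_3$ of $[0,R]$ with intensity $2-s$. Let $\Pi$ be the collection of all these lineages. Let $P_\Pi$ be the law of the data when the process continues from $\Pi$ with the rates of $P_f$. Define $P_\Pi^{AB}$ likewise, after first merging $A$ and $B$. By (D2),
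$$P_f-P_0=\int_0^f\nu_s\,ds,\qquad\nu_s:=\mathbb E\sum_{\{A,B\}}\big(P_\Pi^{AB}-P_\Pi\big),\tag{11}$$
where the pairs lie either within $\pi_1\cup\pi_2$ or within $\pi_3$. We will prove that, uniformly in $s$,
$$\|\nu_s\|_1\lesssim1+\mathbb 1\{\kappa\ge1\}\Big(R\wedge(R\sqrt\kappa)^{1/2}\Big)+\ell^{C}\big(R(\kappa\wedge1)\big)^{1/2}.\tag{12}$$

From now on we count time from $2-s$, keeping the original meaning of $h_a$ in (1). W.o.p., every interval of $\Pi$ has length at most $\ell^2$, and every unit segment contains at most $\ell^2$ endpoints. The complement contributes $O(1)$ to (12), so we assume these properties.

At time $0$, place an *urn* of $n=\lceil R^{10}\rceil$ whole genomes in each of the populations $\{1,2\}$ and $\{3\}$. Let $\mathcal G$ be their joint ancestry. Each $A\in\Pi$ independently picks a uniform genome $z_A$ from the urn of its population, and follows the ancestry of $z_A$ on the interval $A$.

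By (D1), conditionally on distinct picks this produces $P_\Pi$. Replacing $z_A$ by $z_B$ likewise produces $P_\Pi^{AB}$. Allowing equal picks changes $\nu_s$ by $O(\mathbb E[(\#\Pi)^4]/n)=O(1)$, so we work with independent picks. We write $\mu$ for the uniform measure on the relevant urn, and $Y_A$ for the data in the interval $A$.

### C.2 Second step (overlapping pairs)

**Lemma 6.** *The part of $\nu_s$ arising from overlapping pairs satisfies (12).*

*Proof.* Such a pair has $A\in\pi_1$ and $B\in\pi_2$. The expected number of these pairs is $O(R)$, so the norm is $O(R)$.

For the other bounds, reveal $\Pi$, $\mathcal G$ and the picks of $\pi_2\cup\pi_3$. The $Y_A$, $A\in\pi_1$, are then independent. Let $P_{A,z}$ be the law of $Y_A$ given $z_A=z$, and $\bar P_A$ its average over $z$. The signed measure has density
$$\sum_{A\in\pi_1}\ \sum_{B\in\pi_2\text{ overlapping }A}\Big(\frac{dP_{A,z_B}}{d\bar P_A}(Y_A)-1\Big).$$
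The terms of the outer sum are centered and independent. If $d_A$ is the number of terms in the inner sum, the squared norm is therefore at most
$$\mathbb E\sum_Ad_A\sum_B\chi^2(P_{A,z_B}\|\bar P_A).\tag{13}$$

Put $\varepsilon:=((\kappa\vee1)(1+|A|))^{-1/2}$. Call two urn genomes equivalent if they have the same ancestor at time $\varepsilon$ at every site of $A$. Let $\Gamma$ be the class of $z_B$. Changing $z_A$ within $\Gamma$ changes each coalescence time by at most $\varepsilon$, and so each $h_a$ by at most $2\varepsilon$. Moreover, $\bar P_A$ dominates $\mu(\Gamma)$ times the average of $P_{A,z}$ over $\Gamma$. By convexity, (1) and (D3),
$$1+\chi^2(P_{A,z_B}\|\bar P_A)\le\frac{\exp(12\kappa|A|\varepsilon^2)}{\mu(\Gamma)}\lesssim\frac1{\mu(\Gamma)}.$$

As $z_B$ is uniform, $\mathbb E[1/\mu(\Gamma)]$ is the expected number of classes. Follow a genome along the tree at an endpoint of $A$. Its class is determined by its first cut in $A$ before time $\varepsilon$ or, if there is none, by its ancestor at time $\varepsilon$. By (D4), the expected number of classes is at most
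$$1+2/\varepsilon+C|A|\ell\lesssim(1+|A|)(\sqrt\kappa+\ell).$$
For Poisson partitions, $\mathbb E\sum_Ad_A^2(1+|A|)\lesssim R$. Hence (13) is $O(R(\sqrt\kappa+\ell))$, which suffices for $\kappa\ge\ell^{-6}$.

If $\kappa<\ell^{-6}$, then (D5) gives $1\le h_a\lesssim\ell^2$ for all picks, w.o.p. By convexity and (D3), each divergence is at most $e^{C\kappa\ell^6}-1\preceq\kappa$. So (13) is $\preceq R\kappa$. ∎

### C.3 Third step (linkage disequilibrium between genealogies)

Fix an interval $A$ and some genomes, called its *references*. The *profile* of an urn genome $z$ is the list of its coalescence times with each reference at each site of $A$.

Follow the material of $z$ on $A$ until its lineage is first cut inside $A$, or joins a lineage carrying reference material on $A$. We call this event the *exit* of $z$. A reference that belongs to the urn exits at time $0$. Genomes with the same exit event have met no reference before it and share their ancestry on $A$ from then on. They therefore have the same profile.

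**Lemma 7.** *Suppose that $|A|\preceq1$, that the urn has at most $R^{100}$ genomes, and that the number of references is positive and $\preceq1$. The references may lie in either population, inside or outside the urn. Then w.o.p. the number of exit events, and hence of profiles, is $\preceq1$.*

*Proof.* By (D5), w.o.p. all genomes exit by time $\ell^2$. New segments of reference material on $A$ arise only from cuts that hit this material. Up to time $\ell^2$, their number is dominated by a Poisson variable with mean $\preceq1$. So w.o.p. the reference material occupies $\preceq1$ lineages throughout.

Call a lineage *live* if it carries a genome that has not exited. Each live lineage then exits at rate at most some $\vartheta\preceq1$, while each pair of live lineages merges at rate $1$. With $j$ live lineages, the next decrease is an exit with conditional probability at most $1\wedge2\vartheta/(j-1)$. These bounds sum to $\preceq1$, and Chernoff's inequality applies. ∎

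For subsets $G,G'$ and partitions $\mathcal A,\mathcal B$ of an urn, define
$$D(G,G'):=\mu(G\cap G')-\mu(G)\mu(G'),\qquad\chi^2(\mathcal A,\mathcal B):=\sum_{G\in\mathcal A,\,G'\in\mathcal B}\frac{D(G,G')^2}{\mu(G)\mu(G')}.$$
This quantity does not decrease under refinement, and it is at most the number of cells of $\mathcal A$.

**Lemma 8.** *Let $A$ and $B$ be intervals of length $\preceq1$ separated by a gap $g\ge\ell^4$. Give each a positive number $\preceq1$ of references, every reference being picked independently and uniformly from a prescribed one of the two urns. Let $\mathcal A$ and $\mathcal B$ be the partitions of one urn by the profiles on $A$ and on $B$. Then*
$$\mathbb E\chi^2(\mathcal A,\mathcal B)\preceq1/g.$$

*Proof.* Put $\delta:=\ell^2/g$. We split the ancestry at time $\delta$ and prove the bound $\preceq\delta$.

*Recent ancestry.* Let $x_A$ and $x_B$ be the facing endpoints of $A$ and $B$. Let $\mathcal F$ be the history of these two sites, for both urns, up to time $\delta$. For a lineage $i$ of this history at time $\delta$, let $C_i$ and $C'_i$ be its sets of descendants in the given urn at $x_A$ and at $x_B$. We call them clades and ignore empty ones. Put
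$$\mu_{ij}:=\mu(C_i\cap C'_j),\qquad\mu_{i\cdot}:=\mu(C_i),\qquad\mu_{\cdot j}:=\mu(C'_j).$$
By (D4), the following hold w.o.p. at both sites and for both urns. There are $\preceq1/\delta$ clades. Each has mass $\preceq\delta$, subtree length $\preceq\delta$, and $\preceq1$ lineages at time $\delta/2$.

Condition only on the tree of the given urn at $x_B$, and follow the material at $x_A$ of one genome $z\in C'_j$. By (D1), it detaches from this tree at rate $g$. While detached, it attaches to each lineage of the tree at rate $1$. To be on $j$ at time $\delta$, it must either stay attached throughout $[\delta/2,\delta]$, or attach during that period to a descendant of $j$ and then stay attached. The probability is
$$\preceq e^{-g\delta/2}+\int_{\delta/2}^\delta e^{-g(\delta-t)}\,dt\preceq\delta.$$
Averaging over $z$ in the urn or in each clade, and using symmetry, we get
$$\mathbb E\sum_i\mu_{ii}\preceq\delta,\qquad\mathbb E\sum_i\frac{\mu_{ii}}{\mu_{\cdot i}}\preceq1,\qquad\mathbb E\sum_i\frac{\mu_{ii}}{\mu_{i\cdot}}\preceq1.\tag{14}$$

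*Marks.* Given $\mathcal F$, the cuts in $A$ along the tree at $x_A$ and the cuts in $B$ along the tree at $x_B$ are independent Poisson processes. Call $i$ *$A$-marked* if the subtree of $C_i$ has a cut in $A$, or if $i$ is the ancestor at $x_A$ of a reference of $A$. Define *$B$-marked* likewise, and call $i$ *marked* if it is either.

W.o.p. there are $\preceq1$ marked lineages. Let $\mathcal M$ and $\mathcal M'$ be the unions of their clades at $x_A$ and at $x_B$. Fix $\eta:=\ell^{C_0}\delta$, with $C_0$ so large that w.o.p. $\mu(\mathcal M),\mu(\mathcal M')\le\eta/4$ and every clade has mass at most $\eta/\ell^2$.

The probability that some reference is cut in its own interval before time $\delta$ is $\preceq\delta$. By Lemma 7, this event contributes $\preceq\delta$ to the expectation. It suffices to bound $\chi^2(\mathcal A,\mathcal B)$ on its complement.

*Older ancestry.* At time $\delta$, extend the references' ancestors (at $x_A$ for $A$, at $x_B$ for $B$) to whole genomes. Add a second urn of $\lfloor R^{100}\rfloor$ whole genomes to the population that contains the given urn's ancestors. Every $i$ with a nonempty clade draws independently and uniformly from the second urn. If $i$ is unmarked, it follows the ancestry of its draw. All other lineages continue on their own.

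This gives the correct law when the draws are distinct. Since $\chi^2\le n$, allowing equal draws costs only $O(n^3R^{-100})$.

The *$A$-type* and *$B$-type* of $i$ are the two profiles of its draw, relative to the references' ancestors. If $i$ is unmarked, its types determine the profiles of the members of $C_i$ and $C'_i$. Condition on the past and on the ancestry of the second urn and the references. The pairs of types are then i.i.d. over $i$, with marginals that we denote by $(p_a)$ and $(q_b)$. By Lemma 7 there are w.o.p. $\preceq1$ types.

Call a type *rare* if its probability is at most $\eta$. Call $i$ *bad* if it is marked or has a rare type. Distinct lineages have disjoint subtrees and independent draws, and each reference marks only one lineage. Hence
$$\mathbb P[i\text{ bad}\mid\mathcal F]\preceq\delta,\qquad\mathbb P[i,j\text{ bad}\mid\mathcal F]\preceq\delta^2\quad(i\ne j).\tag{15}$$

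*A refinement.* For an $A$-type $a$ that is not rare, let $\tilde G_a$ be the union of the $C_i$ of type $a$, and let $G_a:=\tilde G_a\setminus\mathcal M$. These are the *regular* cells. By Chernoff's inequality, w.o.p. $\mu(\tilde G_a)\ge p_a/2$, and so $\mu(G_a)\ge p_a/4$.

The remaining clades $C_i$ belong to bad lineages and supply the *exceptional* cells. Keep such a clade whole if $i$ is not $A$-marked. Otherwise split it according to exit events before time $\delta$, with one further cell for the genomes that have not exited. By Lemma 7 there are w.o.p. $\preceq1$ split cells.

These cells refine $\mathcal A$. Refine $\mathcal B$ in the same way, with regular cells $G'_b=\tilde G'_b\setminus\mathcal M'$. We bound the chi-square of the refined partitions.

*Pairs containing an exceptional cell.* We use
$$\frac{D(G,G')^2}{\mu(G)\mu(G')}\le\frac{\mu(G\cap G')}{\mu(G')}+\mu(G)\mu(G'),$$
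or its symmetric version. The products sum to at most the total mass of the exceptional cells, whose expectation is $\preceq\delta$. For the ratios there are three cases, up to symmetry.

1. *$G$ is exceptional and $G'$ is regular.* The sum is at most
$$4\sum_bq_b^{-1}\sum_{i,j}\mu_{ij}\mathbb 1\{i\text{ bad},\ j\text{ has }B\text{-type }b\}.$$
For $i\ne j$, the draw of $j$ is independent of whether $i$ is bad. By (14) and (15), the expectation is $\preceq\delta+\mathbb E\sum_i\mu_{ii}\preceq\delta$.

2. *Both are exceptional and $G'$ is a whole clade.* The sum is at most $\sum_{i,j}\mathbb 1\{i,j\text{ bad}\}\,\mu_{ij}/\mu_{\cdot j}$. Now $\sum_{i,j}\mu_{ij}/\mu_{\cdot j}$ is the number of clades at $x_B$. By (14) and (15), the expectation is $\preceq\delta^2\cdot\delta^{-1}+\delta$.

3. *Both are split cells.* Condition on $\mathcal F$ and on the cuts and references of $B$. This determines the $\preceq1$ cells $G'$. Each lineage is still $A$-marked with probability $\preceq\delta$. So for each $G'$, the sum of $\mu(G\cap G')/\mu(G')$ over $G$ has expectation $\preceq\delta$.

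*Pairs of regular cells.* There are $\preceq1$ such pairs, so it suffices to bound each $D(G_a,G'_b)^2/(p_aq_b)$.

Replacing $(G_a,G'_b)$ by $(\tilde G_a,\tilde G'_b)$ changes $D$ by at most
$$W:=\mu(\mathcal M\cap\tilde G'_b)+\mu(\mathcal M)\mu(\tilde G'_b)$$
plus the symmetric term. We have $W\le\eta$, and its mean over the draws is at most $\eta q_b$. Since $p_a>\eta$, the mean of $W^2/(p_aq_b)$ is at most $\eta\preceq\delta$.

Put $\Delta_{ij}:=\mu_{ij}-\mu_{i\cdot}\mu_{\cdot j}$. This matrix has zero row and column sums, $\sum|\Delta_{ij}|\le2$ and $\max|\Delta_{ij}|\le\eta$. Let $\varphi_i$ and $\psi_i$ be the centered indicators that $i$ has $A$-type $a$ and $B$-type $b$, respectively. Then
$$D(\tilde G_a,\tilde G'_b)=\sum_{i\ne j}\Delta_{ij}\varphi_i\psi_j+\sum_i\Delta_{ii}\varphi_i\psi_i.$$
By independence of the draws, the first sum has second moment at most $2p_aq_b\sum\Delta_{ij}^2\le4\eta p_aq_b$. Since $(\mathbb E\varphi_i\psi_i)^2\le p_aq_b$ and $\mathbb E\varphi_i^2\psi_i^2\le p_a$, the second sum has second moment at most
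$$p_aq_b\Big(\sum_i|\Delta_{ii}|\Big)^2+p_a\sum_i\Delta_{ii}^2\le3p_aq_b\sum_i|\Delta_{ii}|,$$
where we used $q_b>\eta$. Finally, $\sum_i|\Delta_{ii}|\le\sum_i\mu_{ii}+\eta$, which has expectation $\preceq\delta$ by (14). ∎

### C.4 Fourth step (disjoint pairs)

**Lemma 9.** *The part of $\nu_s$ arising from disjoint pairs satisfies (12).*

*Proof.* Fix $\Pi$ and one of the two populations. Every lineage overlaps at most $d$ others, for some $2\le d\preceq1$. Select the lineages of this population independently with probability $1/d$. Let $\mathcal H$ consist of the selected lineages that overlap no other selected lineage.

For disjoint $A$ and $B$, we have $\mathbb P[A,B\in\mathcal H]\ge d^{-2}(1-1/d)^{2d}$. So $\omega_{AB}:=1/\mathbb P[A,B\in\mathcal H]\preceq1$, and the sum over disjoint pairs equals
$$\mathbb E_{\mathcal H}\sum_{\{A,B\}\subset\mathcal H}\omega_{AB}\big(P_\Pi^{AB}-P_\Pi\big).$$

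Reveal $\mathcal H$, $\mathcal G$ and all picks outside $\mathcal H$. The $Y_A$, $A\in\mathcal H$, are then independent of each other and of the remaining data. Setting $z_A=z_B$ changes the joint law of $(Y_A,Y_B)$ but neither marginal. Thus $P_\Pi^{AB}-P_\Pi$ has a density $s_{AB}(Y_A,Y_B)$ that is centered in each argument separately. Distinct pairs give orthogonal densities, so the squared norm is at most
$$\mathbb E\sum_{\{A,B\}\subset\mathcal H}\omega_{AB}^2\,s_{AB}^2.\tag{16}$$

Take as references for $A$ the picks of all other lineages that overlap $A$. These have been revealed, and the law of $Y_A$ depends on $z_A$ only through its profile.

By (D5), w.o.p. every profile gives probability at least $1-\epsilon_0$ to seeing no mutation in $A$, where $\epsilon_0:=1\wedge C\kappa\ell^4$. So $Y_A$ can be simulated from a variable that shows the profile with probability $\epsilon_0$ and is erased otherwise. Such an erasure multiplies the chi-square by $\epsilon_0$. By data processing, the conditional mean of $s_{AB}^2$ is at most $\epsilon_0\chi^2(\mathcal A,\mathcal B)$.

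If the gap $g_{AB}$ is below $\ell^4$, apply Lemma 7. Otherwise no lineage overlaps both intervals, so their references are independent and Lemma 8 applies. Hence (16) is
$$\preceq(\kappa\wedge1)\sum_{A,B}\frac1{1+g_{AB}}\preceq(\kappa\wedge1)R.\qquad∎$$

*Proof of Theorem 2.* Lemmas 6 and 9 prove (12). Let $R\le R_0$.

If $\kappa\ge1$, then $\gamma$ equals $1/f$ or $\sqrt\kappa$. In both cases $f\big(R\wedge(R\sqrt\kappa)^{1/2}\big)\le(R/R_0)^{1/2}$. Thus (11) and (12) give
$$\|P_f-P_0\|_1\lesssim f+\sqrt{\frac R{R_0}}\left(1+\sqrt{\frac{\kappa\wedge1}\gamma}\,\log^{C_1}R_0\right)$$
for a constant $C_1$.

We always have $\kappa\wedge1\le\gamma$. So $\|P_f-P_0\|_1\le1/4$ at $R=cR_0/\log^{2C_1}R_0$, provided $c$ and $f_0$ are small.

If $\kappa\ge\log^{4C_1}(1/f)$, then $R_0\le f^{-2}$ and $\gamma\ge\log^{2C_1}(1/f)$ for small $f$. The bracket is then bounded, and the same conclusion holds at $R=cR_0$.

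Both values of $R$ are large when $f_0$ is small, because $R_0\ge1/f$. By (10), the minimax error at these lengths is at least $3/8$. It can only be larger for shorter genomes. ∎

## D Useful results

**(D1) Restriction and conditioning.** The ancestral process restricted to a subset of the material is a process of the same kind. Its transition rates do not depend on the rest of the state. It can therefore be generated first. Given its entire history, events that leave it unchanged keep their rates. At a single site it is Kingman's coalescent within each population.

**(D2) Perturbation formula.** Suppose that process 2 has all the transitions of process 1, and also extra merges at rate $1$ during $[t_0,t_1]$. For a bounded functional $F$ of the path,
$$\mathbb E_2F-\mathbb E_1F=\int_{t_0}^{t_1}\mathbb E_1\sum_{e}\Big(\mathbb E_2[F\mid\text{path to }t,\text{ then }e]-\mathbb E_2[F\mid\text{path to }t]\Big)dt,$$
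where $e$ ranges over the extra merges available at time $t$. This is Dynkin's formula under process 1, applied to the Doob martingale of $F$ under process 2. Integrability holds because the number of lineages is dominated by a Yule process.

**(D3) Poisson processes.** For Poisson processes with positive intensities $r$ and $r'$, we have $1+\chi^2=\exp\int(r-r')^2/r'$.

**(D4) Kingman's coalescent.** We use two facts from Kingman (1982).

- The holding times at $k$ lineages are independent exponentials with rates $\binom k2$, independent of the jump chain.
- For $k'\le k$, the numbers of level-$k$ descendants of the $k'$ lineages at level $k'$, in random order, form a uniform composition of $k$ into $k'$ positive parts.

Start from $n=\lceil R^{10}\rceil$ leaves, and let $N_t$ count the lineages. Jensen's inequality gives $(\mathbb EN_t)'\le-(\mathbb EN_t-1)^2/2$, so $\mathbb EN_t\le1+2/t$. The expected tree length up to time $1$ is $O(\log n)$.

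Now let $1/R\le\delta\le\ell^{-2}$. W.o.p. each holding time is at most $\ell^2$ times its mean. Hence $N_{\delta/2}\preceq1/\delta$ and $\int_0^\delta N_t\,dt\preceq1$. For $k=\lfloor1/(20\delta)\rfloor$, passing from $2k$ to $k$ lineages within time $\delta$ has probability at most $(2k^2\delta)^k/k!\le(e/10)^k$. So w.o.p. $N_\delta\gtrsim1/\delta$.

A given part of a uniform composition of $k$ into $k'$ parts exceeds an integer $y$ with probability at most $e^{-y(k'-1)/k}$. Hence w.o.p. every lineage at time $\delta$ has $\preceq\delta N_t$ descendants at every time $t\le\delta$. Taking $t=0$, taking $t=\delta/2$, and integrating over $t$ give the three clade bounds used in Lemma 8.

**(D5) Coalescence at all sites.** Consider two genomes whose populations have joined by time $1$ and have merge rate $1$ from then on. The sites that have not coalesced at time $t\ge1$ form finitely many intervals. Each begins at $0$ or at a cut on one of the two lineages of that site. A cut at $x$ does not affect the genealogy immediately to the right of $x$. The expected number of intervals is therefore at most $(1+2Rt)e^{-(t-1)}$. By a union bound, among any $R^{O(1)}$ genomes, w.o.p. all pairs coalesce at all sites by time $\ell^2$.
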